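\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\dd{\mathrm{d}}
\newcommand\cS{\mathcal{S}}
\newcommand\mass{\mathbf{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A Short Proof of the Tsai--Wang Calibration Theorem]
{A Short Proof of the Tsai--Wang\\ Calibration Theorem for Minimal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsai and Wang proved that a minimal graph of any codimension is calibrated when
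the two-dilation of its defining map is small enough. Chen and Lien then found
the exact condition under which the Tsai--Wang form has comass one. We give a
short, self-contained proof of both theorems, with the two-dilation bound
$1/(r-1)$ for maps of rank at most $r$. The comass estimate consists of
diagonalizing two metrics at once and applying the Cauchy--Schwarz inequality to
suitably sorted vectors. We also include the application to the Lawson--Osserman
conjecture, under the exact condition.
\end{abstract}

\maketitle

\section{Introduction}

A minimal submanifold is only a critical point of area, and one would like
usable conditions under which it has least area. The method of calibrations,
developed by Harvey and Lawson \cite{HL}, turns this global question into a
pointwise inequality for a closed form. Every minimal graph of codimension one
carries such a form. In higher codimension there are unstable minimal graphs
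\cite{LO}, so some restriction on the defining map is unavoidable.

Tsai and Wang \cite{TW} attached to each map $F:\Omega\subset\R^n\to\R^m$ an
$n$-form $\Theta(F)$, which is closed exactly when the graph is minimal. Let
$\lambda_1\geq\cdots\geq\lambda_n\geq0$ be the singular values of $\dd F$, and
let $r\geq2$ be its maximal rank. Their main theorem says that $\Theta(F)$
calibrates a minimal graph if $\lambda_j\lambda_k\leq1/(r-1)^2$ for $j\neq k$.
They also obtain the bound $\varepsilon/(r-1)$, with a small absolute constant
$\varepsilon$. They expand the form in a tangent--normal frame and bound the
terms by the Hadamard and Maclaurin inequalities. The second bound needs a
further estimate of binomial sums.

The closest work to ours is that of Chen and Lien \cite{CL}, who showed that
$\Theta(F)$ has comass one if and only if
\begin{equation}\label{eq:S}
  \cS(\dd F):=\sum_{i=1}^n\frac{\lambda_i^2}{1+\lambda_i^2}\leq1 .
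\end{equation}
From the singular value decomposition of $\dd F$ they build an auxiliary
$(n+1)$-form on $\R^{2n+2}$, of which $\Theta(F)$ is a contraction. They reduce
the comass bound for that form to a scalar inequality by von Neumann's trace
inequality, and prove the scalar inequality by applying Hadamard's inequality to
a rank-one perturbation of the identity.

The aim of this paper is a simpler proof. To compare the tangent plane with
another graphical plane, we \emph{diagonalize the two induced metrics
simultaneously}. In such a basis the comass bound follows from one application
of the Cauchy--Schwarz inequality and the fact that $(1+a)(1+b)\geq1+a+b$ when
$ab\geq0$. This is Lemma~\ref{lem:key}. It needs no auxiliary form, no singular
value decomposition, and neither von Neumann's nor Hadamard's inequality.

We fix the terminology before stating the results.

\begin{defn}
The \emph{comass} of an $n$-form at a point is its largest value on an
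orthonormal $n$-frame. A \emph{calibration} is a closed form whose comass is
everywhere at most one. It \emph{calibrates} an oriented submanifold $\Sigma$ if
it restricts to the volume form $\vol_\Sigma$.
\end{defn}

By Stokes' theorem, such a $\Sigma$ has least area in its homology class. The
statement is simplest in codimension two.

\begin{thm}[{\cite[Theorem 1.4]{TW}}]\label{thm:two}
If a smooth map $F:\Omega\subset\R^n\to\R^2$ has minimal graph and
$\lambda_1\lambda_2\leq1$ everywhere, then $\Theta(F)$ calibrates the graph.
\end{thm}

This is the case $m=r=2$ of the main theorem.

\begin{thm}\label{thm:main}
Let $F:\Omega\subset\R^n\to\R^m$ be a smooth map with minimal graph $\Sigma$.
\begin{enumerate}
\item[(i)] $\Theta(F)$ is a calibration if and only if \eqref{eq:S} holds on
$\Omega$, and in that case it calibrates $\Sigma$.
\item[(ii)] In particular, $\Theta(F)$ calibrates $\Sigma$ if, for some integer
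$r\geq2$, at every point
\begin{equation}\label{eq:dilation}
  \rank\dd F\leq r\qquad\text{and}\qquad
  \lambda_j\lambda_k\leq\frac1{r-1}\quad\text{for all }j\neq k .
\end{equation}
\end{enumerate}
\end{thm}

Part (ii) contains \cite[Theorems 1.5 and 4.4]{TW}, and it gives
\cite[Theorem 4.5]{TW} with $\varepsilon=1$. Part (i) is the criterion of
\cite[Theorem 1.1]{CL}, where the consequence (ii) is also noted. Thus the
statements are known, and our contribution is the proof.

Lawson and Osserman conjectured that a Lipschitz weak solution of the minimal
graph system has stationary graph \cite[Conjecture 2.1]{LO}. Hirsch, Mooney and
Tione \cite{HMT} proved this for $n=2$, and Tsai and Wang proved it under their
two-dilation bounds. We include the latter application, whose argument extends
to the condition \eqref{eq:S}.

\begin{thm}[see Corollary~\ref{cor:LO}]
A locally Lipschitz weak solution of the minimal graph system that satisfies
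\eqref{eq:S} or \eqref{eq:dilation} almost everywhere has stationary graph, and
is smooth.
\end{thm}

Section~\ref{sec:form} defines $\Theta(F)$, and Section~\ref{sec:closed}
computes its differential. Section~\ref{sec:comass} contains the comass estimate
and the proof of Theorem~\ref{thm:main}. Lipschitz solutions are treated in
Section~\ref{sec:Lip}, which is the only section that relies on cited results.

\section{The Form Attached to a Graph}\label{sec:form}

For an $m\times n$ matrix $A$ with singular values $\lambda_i$, put
\[
  G_A=I_n+A^TA,\qquad
  \cS(A)=\tr\bigl(AG_A^{-1}A^T\bigr)=\sum_{i=1}^n\frac{\lambda_i^2}{1+\lambda_i^2}.
\]
Thus $G_A$ is the metric induced on $\R^n$ by $v\mapsto(v,Av)$.

Let $\Omega\subset\R^n$ be a domain, and let
$F=(f_1,\dots,f_m):\Omega\to\R^m$ be smooth, with graph $\Sigma$. We use
coordinates $(x,y)$ on $\R^n\times\R^m$, orient all graphs by
$\dd x=\dd x_1\wedge\cdots\wedge\dd x_n$, and write $G=G_{\dd F}$ and
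$g=\det G$.

\begin{defn}
With the vector fields $X_\alpha=\sqrt g\,G^{-1}\nabla f_\alpha$ on $\Omega$,
define an $n$-form on $\Omega\times\R^m$ by
\begin{equation}\label{eq:Theta}
  \Theta(F)=\sqrt g\,\dd x+\sum_{\alpha=1}^m
  (\dd y_\alpha-\dd f_\alpha)\wedge\iota_{X_\alpha}\dd x .
\end{equation}
\end{defn}

The forms $\dd y_\alpha-\dd f_\alpha$ vanish on $T\Sigma$, so
\begin{equation}\label{eq:restrict}
  \Theta(F)|_\Sigma=\sqrt g\,\dd x=\vol_\Sigma .
\end{equation}
In classical language, \eqref{eq:Theta} is the integrand of Hilbert's invariant
integral in the De Donder--Weyl theory \cite{Weyl}, for the area functional and
the field of vertical translates of $\Sigma$.

\begin{rmk}
We check that \eqref{eq:Theta} is the form of \cite[Definition 2.4]{TW}. Nothing
below depends on this. At a given point, choose orthonormal coordinates,
positively oriented on $\R^n$, in which $\dd F$ is diagonal with entries
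$\lambda_i$. Put
\[
  \omega^i=\frac{\dd x_i+\lambda_i\dd y_i}{\sqrt{1+\lambda_i^2}},\qquad
  \nu^i=\frac{\lambda_i(\dd y_i-\lambda_i\dd x_i)}{\sqrt{1+\lambda_i^2}}
  \qquad(1\leq i\leq n),
\]
omitting any term with $\lambda_i=0$. The form in \cite{TW} is
$(1+\Psi)e^{-\Psi}(\omega^1\wedge\cdots\wedge\omega^n)$, where $\Psi$ is the
derivation of the exterior algebra that sends $\omega^i$ to $\nu^i$ and kills
conormal covectors. Since $e^{-\Psi}$ is an algebra automorphism and
$\omega^i-\nu^i=\sqrt{1+\lambda_i^2}\,\dd x_i$, we have
\[
  e^{-\Psi}(\omega^1\wedge\cdots\wedge\omega^n)=\sqrt g\,\dd x,\qquad
  \Psi(\dd x_i)=\frac{\lambda_i}{1+\lambda_i^2}(\dd y_i-\dd f_i).
\]
As $X_i=\sqrt g\,\lambda_i(1+\lambda_i^2)^{-1}\partial/\partial x_i$, the form
$(1+\Psi)(\sqrt g\,\dd x)$ is exactly \eqref{eq:Theta}.
\end{rmk}

\section{Closedness and Minimality}\label{sec:closed}

The \emph{minimal graph system} is the system $\dv X_\alpha=0$,
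$\alpha=1,\dots,m$. The following is \cite[Theorem 3.3]{TW}.

\begin{prop}\label{prop:closed}
$\Theta(F)$ is closed if and only if $\Sigma$ is minimal.
\end{prop}

\begin{proof}
The terms of \eqref{eq:Theta} that contain no $\dd y_\alpha$ are top-degree
forms on $\Omega$, hence closed. Therefore
\begin{equation}\label{eq:dTheta}
  \dd\Theta(F)=-\sum_{\alpha=1}^m(\dv X_\alpha)\,\dd y_\alpha\wedge\dd x .
\end{equation}
Now $g^{-1/2}\dv X_\alpha=\Delta_\Sigma y_\alpha$ is the $y_\alpha$-component of
the mean curvature vector. A vector normal to a graph vanishes if and only if
all its $y$-components do.
\end{proof}

\section{Bounding the Comass}\label{sec:comass}

This section is pointwise linear algebra. Fix $(x,y)\in\Omega\times\R^m$, and
write $A=\dd F|_x$ and $\Theta=\Theta(F)|_{(x,y)}$. For an $m\times n$ matrix
$B$, let $\Theta(\Gamma_B)$ be the value of $\Theta$ on an oriented orthonormal
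basis of the plane $\Gamma_B=\{(v,Bv):v\in\R^n\}$.

Under $v\mapsto(v,Bv)$, the covector $\dd y_\alpha-\dd f_\alpha$ pulls back to
row $\alpha$ of $B-A$. The vector $X_\alpha$ is column $\alpha$ of
$\sqrt g\,G_A^{-1}A^T$. Since $\eta\wedge\iota_X\dd x=\eta(X)\,\dd x$ for every
covector $\eta$ on $\R^n$, we obtain
\begin{equation}\label{eq:value}
  \Theta(\Gamma_B)=\sqrt{\frac{\det G_A}{\det G_B}}\,
  \Bigl(1+\tr\bigl((B-A)G_A^{-1}A^T\bigr)\Bigr).
\end{equation}
The next lemma is the whole estimate.

\begin{lem}\label{lem:key}
If $\cS(A)\leq1$, then for every $m\times n$ matrix $B$,
\[
  \Bigl(1+\tr\bigl((B-A)G_A^{-1}A^T\bigr)\Bigr)^2\leq\frac{\det G_B}{\det G_A}.
\]
\end{lem}

\begin{proof}
Both $G_A$ and $G_B$ are positive definite, so there is a matrix $V$ with
$V^TG_AV=I_n$ and $V^TG_BV=\operatorname{diag}(1+d_1,\dots,1+d_n)$, where
$d_i>-1$. Let $a_i$ and $b_i$ be the columns of $AV$ and $BV$. From
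$G_B-G_A=B^TB-A^TA$ and $G_A^{-1}=VV^T$ we get
\[
  d_i=|b_i|^2-|a_i|^2,\qquad s:=1-\sum_i|a_i|^2=1-\cS(A)\geq0,
\]
and the assertion becomes
\begin{equation}\label{eq:vector}
  \Bigl(s+\sum_ia_i\cdot b_i\Bigr)^2\leq\prod_i(1+d_i).
\end{equation}
Order each pair $a_i,b_i$ as $p_i,q_i$ with $|p_i|\geq|q_i|$; this does not
change the inner product. The Cauchy--Schwarz inequality for
$(\sqrt s,p_1,\dots,p_n)$ and $(\sqrt s,q_1,\dots,q_n)$ gives
\begin{align*}
  \Bigl(s+\sum_ia_i\cdot b_i\Bigr)^2
  &\leq\Bigl(s+\sum_i|p_i|^2\Bigr)\Bigl(s+\sum_i|q_i|^2\Bigr)\\
  &=\Bigl(1+\sum_{d_i>0}d_i\Bigr)\Bigl(1+\sum_{d_i<0}d_i\Bigr)
  \leq\prod_i(1+d_i).
\end{align*}
In the last step both factors are nonnegative, and we applied to each of them
the inequality $1+\sum d_i\leq\prod(1+d_i)$. This holds for numbers $d_i>-1$ of
a common sign, by induction from $(1+a)(1+b)\geq1+a+b$ for $ab\geq0$.
\end{proof}

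\begin{prop}\label{prop:comass}
The comass of $\Theta$ is at most one if and only if $\cS(A)\leq1$. This is the
case whenever $A$ satisfies \eqref{eq:dilation}.
\end{prop}

\begin{proof}
Write $\cS=\cS(A)$. If $\cS\leq1$, then $|\Theta(\Gamma_B)|\leq1$ for all $B$,
by \eqref{eq:value} and Lemma~\ref{lem:key}. The planes $\Gamma_B$ are dense
among unoriented $n$-planes, so the comass is at most one. If $\cS>1$, then
$\Theta(\Gamma_{-A})=1-2\cS<-1$, so the comass exceeds one.

Now assume \eqref{eq:dilation}, and put $\mu_j=\lambda_j/(1+\lambda_j^2)$ for
$1\leq j\leq r$. Then $\cS=\sum_j\lambda_j\mu_j=\sum_j(1+\lambda_j^2)\mu_j^2$.
Squaring the first sum and subtracting the second gives
\[
  \cS^2-\cS=\sum_{j<k}2\lambda_j\lambda_k\,\mu_j\mu_k-\sum_j\mu_j^2
  \leq\sum_{j<k}\frac{\mu_j^2+\mu_k^2}{r-1}-\sum_j\mu_j^2=0 .
\]
Hence $\cS\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
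The form $\Theta(F)$ restricts to $\vol_\Sigma$ by \eqref{eq:restrict}, and it
is closed by Proposition~\ref{prop:closed}. Both parts now follow from
Proposition~\ref{prop:comass}.
\end{proof}

Taking $\lambda_1=\cdots=\lambda_r$ shows that the constant $1/(r-1)$ cannot be
increased for this form.

\begin{rmk}
The reduction to the planes $\Gamma_B$ and the test plane $\Gamma_{-A}$ appear
in \cite{CL}. The case of \eqref{eq:vector} with $s=0$ and scalar $a_i,b_i$ is
\cite[Lemma 3.1]{CL}, proved there by Hadamard's inequality. The two
inequalities used in Lemma~\ref{lem:key} are classical: the max--min form of
Cauchy--Schwarz and the Weierstrass product inequality. What differs from
\cite{CL} is the basis $V$, which depends on both planes and turns the matrix
inequality into \eqref{eq:vector} with no estimate at all, and the proof of
\eqref{eq:vector} by sorting.
\end{rmk}

\section{Lipschitz Weak Solutions}\label{sec:Lip}

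This section follows the plan of \cite[Section 5]{TW}. Let $F:\Omega\to\R^m$ be
locally Lipschitz. Then \eqref{eq:Theta} defines a form whose coefficients are
locally bounded functions of $x$ alone. Both \eqref{eq:restrict} and
Proposition~\ref{prop:comass} hold wherever $F$ is differentiable. We call $F$ a
\emph{weak solution} if $\dv X_\alpha=0$ in the sense of distributions for every
$\alpha$.

For open $U\Subset\Omega$, let $T_U$ be the current of integration over the
graph of $F|_U$. The graph is \emph{locally mass minimizing} if
$\mass(T_U)\leq\mass(T_U+\partial R)$ for every such $U$ and every integral
$(n+1)$-current $R$ with compact support in $U\times\R^m$.

\begin{prop}\label{prop:min}
The graph of a locally Lipschitz weak solution with $\cS(\dd F)\leq1$ almost
everywhere is locally mass minimizing.
\end{prop}

\begin{proof}
Mollify the coefficients of $\Theta(F)$ in $x$. For small $\delta$ this gives
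smooth forms $\Theta_\delta$ near $\overline U\times\R^m$. They are closed by
the computation \eqref{eq:dTheta}, because the mollified $X_\alpha$ are
divergence free. They have comass at most one, being averages of forms with that
property. Their coefficients converge boundedly and almost everywhere on $U$, so
\eqref{eq:restrict} gives
\[
  \mass(T_U)=\lim_{\delta\to0}T_U(\Theta_\delta)
  =\lim_{\delta\to0}(T_U+\partial R)(\Theta_\delta)
  \leq\mass(T_U+\partial R).\qedhere
\]
\end{proof}

For smoothness, Tsai and Wang apply Bernstein theorems of Wang \cite{Wang} and
of Jing and Yang to a tangent cone. We write out the standard dimension
reduction behind this step, using the following published facts.

\begin{enumerate}
\item[(a)] A locally mass minimizing integral current without boundary is
stationary. Every weak limit of its blow-ups at a point of its support is a mass
minimizing cone, whose density at the vertex is the density of the current at
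that point \cite[\S\S33--35]{Simon}.

\item[(b)] Near a point of density one, the support of a stationary integral
varifold is a smooth minimal submanifold \cite{Allard}.

\item[(c)] If uniformly Lipschitz maps converge locally uniformly, then the
minors of their differentials converge weakly-$*$ in $L^\infty_{\rm loc}$ to
those of the limit \cite[Chapter 8]{Dac}.

\item[(d)] On a smooth minimal graph, let $h_{\alpha jk}$ be the second
fundamental form in the tangent and normal frames given by the singular value
decomposition of $\dd F$, with $\alpha$ the normal index. Then
\cite[Section 2]{Wang}
\[
  \Delta_\Sigma\log\sqrt g=\sum_{i,j,k}
  \bigl(h_{ijk}^2+\lambda_i\lambda_jh_{ijk}h_{jik}\bigr).
\]
Here $h$ and $\lambda$ are extended by zero, so that all indices run from $1$ to
$\max\{n,m\}$.
\end{enumerate}

\begin{cor}\label{cor:LO}
Let $F$ be a locally Lipschitz weak solution that satisfies \eqref{eq:S} or
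\eqref{eq:dilation} almost everywhere. Then its graph is stationary and $F$ is
smooth.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:comass}, \eqref{eq:S} holds in either case.
Stationarity follows from Proposition~\ref{prop:min} and (a). Suppose that $F$
has a singular point, that is, a point near which it is not smooth.

\textit{Step 1: blow-ups.}
Call a locally Lipschitz map \emph{admissible} if its graph is locally mass
minimizing and $\lambda_j\lambda_k\leq1$ almost everywhere for $j\neq k$. The
latter says that the matrix of $2\times2$ minors has operator norm at most one,
which is a convex condition on these minors. Keeping only two terms in
\eqref{eq:S} shows that $F$ is admissible.

If $K$ is admissible, the maps $K_\rho(x)=(K(x_0+\rho x)-K(x_0))/\rho$ converge
locally uniformly, along a sequence $\rho\to0$, to a Lipschitz map $K_0$ on
$\R^n$. By (c), the graphs converge as currents and the bound on the minors
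passes to the limit. By (a), $K_0$ is admissible and positively homogeneous of
degree one. If $K_0$ is linear, then the density is one. In that case the
Lipschitz graph of $K$ is a smooth submanifold near $(x_0,K(x_0))$ by (b), so
$K$ is smooth near $x_0$. Thus a blow-up at a singular point is nonlinear.

\textit{Step 2: dimension reduction.}
By Step 1, there are nonlinear admissible maps $H:\R^n\to\R^m$ that are
positively homogeneous of degree one. Choose one for which the subspace
\[
  L=\{v\in\R^n:H(x+tv)=H(x)+tH(v)\text{ for all }x\in\R^n,\ t\in\R\}
\]
has the largest dimension. The corresponding subspace of a blow-up of $H$ at
$x_0$ contains $L$. It also contains $x_0$, because homogeneity gives
\[
  H_\rho(x+tx_0)=(1+\rho t)\,H_\rho\bigl(x/(1+\rho t)\bigr)+tH(x_0)
\]
for small $\rho$. By maximality and Step 1, $H$ is smooth on $\R^n\setminus L$.

\textit{Step 3: the maximum principle.}
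Apply (d) to $H$ on $\R^n\setminus L$. Since
$a^2+b^2+2\mu ab\geq\frac12(a+b)^2$ for $0\leq\mu\leq1$, we get
\[
  \Delta_\Sigma\log\sqrt g\geq\frac14\sum_{i,j,k}(h_{ijk}+h_{jik})^2 .
\]
The function $g$ is invariant under dilations and under translations along $L$.
It therefore attains a maximum on each component of $\R^n\setminus L$, and is
constant there by the strong maximum principle. So $h_{ijk}$ is skew in its
first two indices. It is also symmetric in its last two, and hence vanishes.

Thus $H$ is linear on each component of $\R^n\setminus L$. As $H$ is not linear,
$L$ must be a hyperplane, and the graph consists of two half-planes meeting at
an angle other than $\pi$. Such a graph is not stationary, which contradicts
(a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{HL}
R.~Harvey and H.~B. Lawson, Jr., \emph{Calibrated geometries},
Acta Math. \textbf{148} (1982), 47--157.

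\bibitem{LO}
H.~B. Lawson, Jr. and R.~Osserman, \emph{Non-existence, non-uniqueness and
irregularity of solutions to the minimal surface system},
Acta Math. \textbf{139} (1977), 1--17.

\bibitem{TW}
C.-J. Tsai and M.-T. Wang, \emph{Calibrating forms for minimal graphs in
arbitrary codimension}, arXiv:2604.04336 (2026).

\bibitem{CL}
W.-C. Chen and C.-K. Lien, \emph{The exact comass criterion for the Tsai--Wang
form}, arXiv:2609.39159 (2026).

\bibitem{HMT}
J.~Hirsch, C.~Mooney, and R.~Tione, \emph{On the Lawson--Osserman conjecture},
Invent. Math. (2026).

\bibitem{Weyl}
H.~Weyl, \emph{Geodesic fields in the calculus of variation for multiple
integrals}, Ann. of Math. (2) \textbf{36} (1935), 607--629.

\bibitem{Wang}
M.-T. Wang, \emph{On graphic Bernstein type results in higher codimension},
Trans. Amer. Math. Soc. \textbf{355} (2003), 265--271; arXiv:math/0202011.

\bibitem{Simon}
L.~Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal.
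Austral. Nat. Univ., vol.~3, Canberra, 1983.

\bibitem{Allard}
W.~K. Allard, \emph{On the first variation of a varifold},
Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{Dac}
B.~Dacorogna, \emph{Direct methods in the calculus of variations}, 2nd ed.,
Applied Mathematical Sciences, vol.~78, Springer, New York, 2008.

\end{thebibliography}

\end{document}
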